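\documentclass[11pt]{article}
\usepackage[scale=.8]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the fluctuations of the maximal displacement of critical branching random walk in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a branching random walk whose offspring laws are i.i.d.\ in time and critical, conditioned to survive until generation $n$. Fu and Hong showed that its rightmost position $M_n$ has order $n^{3/4}$. We determine $M_n$ down to its fluctuations:
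\[
\mathcal L\big(\theta_1(M_n-m_n)\,\big|\,Z_n>0\big)\Longrightarrow\mathcal L(G+\log W).
\]
Here $m_n$ and $\theta_1\asymp n^{-1/4}$ are explicit functions of the environment, $W$ is the limit of the normalized population size, and $G$ is an independent Gumbel variable. The centering contains a correction of order $n^{1/4}\log n$. In contrast with the supercritical case, no centering determined by the environment makes $M_n$ tight. We also show that the extremal families have Poisson statistics and that the Gibbs measures are asymptotically Ruelle probability cascades. The proofs identify the system with a generalized random energy model that has one level for each face of the convex minorant of the associated random walk.
\end{abstract}

\section{Introduction}

The maximum of a supercritical branching random walk was understood in three stages. Hammersley \cite{Ham}, Kingman \cite{Kin} and Biggins \cite{Big} found its speed. The logarithmic correction, discovered by Bramson \cite{Bra} for branching Brownian motion, was obtained in \cite{ABR,HS}. Finally A\"{\i}d\'ekon \cite{Aid} proved that the centered maximum converges in law. As in Lalley and Sellke \cite{LSe}, the limit is a Gumbel variable shifted by the logarithm of the derivative martingale.

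A critical system dies out, so one conditions it to survive. Let $Z_n$ be the size of generation $n$ and $M_n$ its rightmost position. In a constant environment, $M_n/\sqrt n$ has a non-degenerate limit law given $Z_n>0$; see Kesten \cite{Kes} and Lalley and Shao \cite{LSh}. There, the first order and the fluctuations have the same size.

Now let the offspring laws be i.i.d.\ in time. In the supercritical case, Mallein and Mi{\l}o\'s \cite{MM} found the logarithmic correction, and Kriechbaum \cite{Kri} proved, for Gaussian jumps, tightness around a centering that depends on the environment. The critical case was taken up by Fu and Hong \cite{FH}, who treat the subcritical case in \cite{FH2}. For Gaussian jumps they proved
\begin{equation}\label{FHlim}
\mathcal L\Big(\frac{M_n}{\sqrt\sigma\,n^{3/4}}\,\Big|\,Z_n>0\Big)\Longrightarrow\mathcal L(A_\Lambda),
\end{equation}
where $\sigma^2$ is the variance of the logarithm of the mean offspring number, and $A_\Lambda$ solves a variational problem driven by a Brownian meander. They also showed that the all-time maximum has a tail of order $x^{-2/3}$. All the randomness in \eqref{FHlim} comes from the environment, so \eqref{FHlim} is the analogue of the law of large numbers. To our knowledge, nothing finer is known about $M_n$.

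In this article we carry out the two remaining stages for the critical model, and we describe the genealogy of its extremal particles. The all-time maximum is not studied here.

\medskip
We now define the model. The environment $\xi=(F_1,F_2,\dots)$ is an i.i.d.\ sequence of probability laws on $\{0,1,\dots\}$. One particle sits at the origin in generation $0$. Given $\xi$, the particles of generation $k-1$ reproduce independently with law $F_k$, and each child is displaced from its parent by an independent jump with law $\mu$. A particle $u$ has generation $|u|$ and position $V(u)$, and $M_n=\max_{|u|=n}V(u)$, with $\max\emptyset=-\infty$. We write $P_\xi$ for the quenched law, $\P$ for the annealed law, and $\P_n=\P(\,\cdot\mid Z_n>0)$. With $\overline F_k$ the mean of $F_k$, put
\[
X_k=\log\overline F_k,\qquad S_n=\sum_{k=1}^nX_k,\qquad L_n=\min_{0\le k\le n}S_k,\qquad W_n=Z_ne^{-S_n},
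\]
\[
\eta_k=\overline F_k^{\,-2}\sum_y y(y-1)F_k[y],\qquad \varkappa_k=\overline F_k^{\,-2}\sum_{y\ge a_0}y^2F_k[y].
\]

\begin{assumption}\label{A1}
(1) $\E X_1=0$, $\sigma^2=\E X_1^2\in(0,\infty)$, and $\E(\log^+\varkappa_1)^{2+\delta}<\infty$ for some integer $a_0\ge1$ and some $\delta>0$.

(2) The law $\mu$ has mean $0$ and variance $1$, and $\Lambda(\theta)=\log\int e^{\theta y}\mu(dy)$ is finite near $0$.
\end{assumption}

\begin{remark}
Part (1) is the hypothesis of \cite{FH}. Lattice laws are allowed in both parts. We use the following results of Afanasyev, Geiger, Kersting and Vatutin \cite[Theorems 1.1 and 1.3--1.5]{AGKV}, which hold under (1).
\begin{itemize}
\item[(K1)] $\sqrt n\,\P(Z_n>0)$ has a positive finite limit.
\item[(K2)] Under $\P_n$, $W_n$ converges in law to a variable $W\in(0,\infty)$. Moreover $\max_{k_n\le k\le n}|W_k-W_n|\to0$ in probability whenever $k_n\to\infty$.
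\item[(K3)] Under $\P_n$, $L_n$ is tight, and $(S_{\lfloor nt\rfloor}/(\sigma\sqrt n))_{t\le1}$ converges in law to a Brownian meander.
\end{itemize}
\end{remark}

The centering is built from the greatest convex minorant of $(S_k)_{0\le k\le n}$. Let $\tau_0$ be the last time at which $S$ equals $L_n$, and let $\tau_0<\tau_1<\cdots$ be the vertices of the minorant from $\tau_0$ on. The $i$-th \emph{face} $[\tau_{i-1},\tau_i]$ has length, height and slope
\[
\ell_i=\tau_i-\tau_{i-1},\qquad h_i=S_{\tau_i}-S_{\tau_{i-1}},\qquad s_i=h_i/\ell_i,\qquad\text{with }0<s_1<s_2<\cdots.
\]
Let $J$ be the number of faces with $s_i\le n^{-1/10}$, and let $r=\lceil\log n\rceil$. For $i\le J$ define $\theta_i>0$, $v_i$ and $b_i$ by
\[
\theta_i\Lambda'(\theta_i)-\Lambda(\theta_i)=s_i,\qquad v_i=\Lambda'(\theta_i),\qquad b_i=\ell_iv_i-\frac1{\theta_i}\log\big(\theta_i\sqrt{2\pi\ell_i}\big).
\]
For Gaussian jumps, $\theta_i=v_i=\sqrt{2s_i}$. The number $b_i$ is the centering for the maximum of $e^{h_i}$ independent walks of length $\ell_i$. Each vertex contributes a further term. For $1\le i<J$ put $\alpha_i=\theta_i/\theta_{i+1}$ and
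\[
\kappa_i(\alpha)=e^{S_{\tau_i-r}-S_{\tau_i}}\,E_\xi\Big[\big(Z_{\tau_i+r}\,e^{S_{\tau_i}-S_{\tau_i+r}}\big)^\alpha\,\Big|\,Z_{\tau_i-r}=1\Big],\qquad
\gamma_i=\frac1{\theta_i}\log\big(\Gamma(1-\alpha_i)\,\kappa_i(\alpha_i)\big).
\]
Finally, set
\begin{equation}\label{mn}
m_n=\frac{L_n}{\theta_1}+\sum_{i=1}^Jb_i+\sum_{i=1}^{J-1}\gamma_i .
\end{equation}
All these quantities depend on $n$ and $\xi$. They are well defined with $\P_n$-probability tending to one, and their values otherwise play no role. Let $\cF$ be the $\sigma$-field generated by $\xi$ and the first $\tau_0+r$ generations.

\begin{theorem}\label{T1}
Under Assumption \ref{A1},
\[
\sup_{x\in\R}\Big|\P_n\big(\theta_1(M_n-m_n)-\log W_n\le x\,\big|\,\cF\big)-e^{-e^{-x}}\Big|\longrightarrow0\quad\text{in $\P_n$-probability}.
\]
Moreover, with $G$ a standard Gumbel variable independent of $W$,
\[
\mathcal L\big(\theta_1(M_n-m_n)\,\big|\,Z_n>0\big)\Longrightarrow\mathcal L(G+\log W).
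\]
\end{theorem}

The next theorem gives the sizes of the terms. Let $(P_i)$ be the stick-breaking sequence with i.i.d.\ Beta$(1,\frac12)$ factors, and let $(N_i)$ be independent standard normal variables. Put
\[
\mathcal A=\sum_iP_i^{3/4}\sqrt{2|N_i|},\qquad \mathcal B=\frac14\sum_i\frac{P_i^{1/4}}{\sqrt{2|N_i|}},\qquad\Theta=\min_i\frac{\sqrt{2|N_i|}}{P_i^{1/4}}.
\]
These three variables are positive and finite.

\begin{theorem}\label{T2}
Let Assumption \ref{A1} hold and put $a_n=\sum_{i\le J}\ell_iv_i$. Under $\P_n$, the sequence $n^{-1/4}\big(M_n-a_n+\frac{\log n}4\sum_{i\le J}\theta_i^{-1}\big)$ is tight, and
\[
\Big(\frac{a_n}{\sqrt\sigma\,n^{3/4}},\ \frac{\sqrt\sigma\,(a_n-M_n)}{n^{1/4}\log n},\ \frac{n^{1/4}\theta_1}{\sqrt\sigma}\Big)\Longrightarrow(\mathcal A,\mathcal B,\Theta).
\]
\end{theorem}

In particular, \eqref{FHlim} holds for every jump law in Assumption \ref{A1}, and $A_\Lambda$ has the law of $\mathcal A$. Given the environment, $M_n$ fluctuates exactly on the scale $n^{1/4}$.

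We turn to the genealogy. For a particle $w$, let $M^w$ be the rightmost position of its descendants in generation $n$. Let $M_k^{(1)}\ge M_k^{(2)}\ge\cdots$ be the numbers $M^w$, $|w|=k$, in decreasing order.

\begin{theorem}\label{T3}
Let Assumption \ref{A1} hold and fix $i,p\ge1$. With $\P_n$-probability tending to one, the vector $(M_k^{(1)},\dots,M_k^{(p+1)})$ is the same for all $k\in[\tau_{i-1}+r,\tau_i-r]$. Its rescaled gaps $\theta_i(M_k^{(j)}-M_k^{(j+1)})$, $1\le j\le p$, converge in law to independent exponential variables with parameters $1,\dots,p$.
\end{theorem}

Recall Ruelle's cascade \cite{Rue} with parameters $0<\zeta_1<\dots<\zeta_K<1$. Take a rooted tree of depth $K$. Independently for each vertex of depth $i-1$, label its children by the points of a Poisson process on $(0,\infty)$ with intensity $\zeta_it^{-1-\zeta_i}dt$. Give each leaf a probability proportional to the product of the labels above and on it. Sample $p$ leaves, and record for each pair the depth of the last common ancestor. We denote the law of this array by $\mathcal R_p(\zeta_1,\dots,\zeta_K)$. For $K=0$ the array is zero.

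\begin{theorem}\label{T4}
Let Assumption \ref{A1} hold. Fix $\beta>0$ and $p\ge2$, and put $\beta_n=\beta n^{-1/4}$ and $K=\#\{i\le J:\theta_i<\beta_n\}$. Sample $u^1,\dots,u^p$ independently from generation $n$, with probabilities proportional to $e^{\beta_nV(u)}$. For $a<b$ set $q_{ab}=i$ if the generation of the last common ancestor of $u^a$ and $u^b$ is within $r$ of $\tau_i$, where $0\le i\le K$. Set $q_{ab}=\infty$ if there is no such $i$. Then
\[
\big\|\P_n\big((q_{ab})\in\cdot\,\big|\,\cF\big)-\mathcal R_p(\theta_1/\beta_n,\dots,\theta_K/\beta_n)\big\|_{\rm TV}\longrightarrow0\quad\text{in $\P_n$-probability}.
\]
\end{theorem}

Thus the system is asymptotically a generalized random energy model \cite{Der,BK} whose levels are the faces. It has a freezing transition whenever $\beta_n$ crosses one of the $\theta_i$. The reason is a separation of scales. At distance $d$ from a vertex, $S$ lies about $\sqrt d$ above its minorant. The fluctuations of a particle, measured in the same units, have size only $n^{-1/4}\sqrt d$. So the barrier responsible for Bramson's coefficient $3/2$ has no effect inside a face, and extremal lineages split only at the vertices.

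The closest earlier results concern deterministic variance profiles on a supercritical tree. Fang and Zeitouni \cite{FZ}, Mallein \cite{Mal} and Bovier and Hartung \cite{BH} found regimes in which the logarithmic correction is that of independent walks, and in \cite{BH} the random shift is an additive martingale. Theorem \ref{T3} is an analogue of the Poisson statistics of \cite{ABK}. In our setting the profile is random and rough, the number of levels diverges, and the leading $n^{3/4}$ term must be controlled to precision $o(n^{1/4})$.

The paper is organized as follows. Section \ref{S2} treats deterministic environments that satisfy explicit regularity conditions. Section \ref{S3} shows that these conditions hold with high probability under $\P_n$. Section \ref{S4} proves the four theorems.

\section{Time-inhomogeneous branching random walk}\label{S2}

\subsection{Model and assumptions}

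For $k$ in face $i$, let $\Delta_k\ge0$ be the height of $S_k$ above the minorant, and let $d_k=\min(k-\tau_{i-1},\tau_i-k)$. For a parameter $R\ge2$ put
\[
Q_i=\sum_{k=\tau_{i-1}}^{\tau_i-1}(1+\eta_{k+1})\exp\big(d_k^{1/3}-\Delta_k\big)\ge1,\qquad\rho_i=1+s_i\sqrt n,\qquad\omega_i=R\rho_i^{0.01}.
\]
In this section $R$ is fixed. For each $n$ in a sequence tending to infinity, we are given a deterministic environment and a deterministic configuration of generation $\tau_0+r$. We assume the following.

\begin{assumption}[$R$-regularity]\label{A2}\
\begin{itemize}
\item[(R1)] $J\ge1$ and $R^{-1}\le s_1\sqrt n\le R$.
\item[(R2)] For $i\le J$: $\omega_i^{-1}\le\ell_is_i^2\le\omega_i$ and $\log Q_i\le\omega_i$.
\item[(R3)] For $i\le J$: face $i+1$ exists, and $1+\omega_i^{-1}\le s_{i+1}/s_i\le\omega_i$.
\item[(R4)] $n-\tau_J\le n^{0.21}$, $S_n-S_{\tau_J}\le n^{0.21}$, and $\sum_{k=\tau_J}^{n-1}\eta_{k+1}e^{S_{\tau_J}-S_k}\le\exp(n^{0.01})$.
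\item[(R5)] $\tau_0\le r$, $L_n\ge-R$, and $\widehat W:=W_{\tau_0+r}e^{L_n}\in[R^{-1},R]$. All positions in generation $\tau_0+r$ lie in $[-n^{1/8},n^{1/8}]$.
\end{itemize}
\end{assumption}

We write $P,E$ for the law and expectation in the given environment. Constants $c,C>0$ may depend on $R$ and $\mu$, and $n$ is always large. Uniformly in $i\le J$,
\begin{equation}\label{basic}
\omega_i\le Cn^{0.004},\quad h_i\ge n^{0.09},\quad\theta_i\sim v_i\sim\sqrt{2s_i},\quad\theta_i^{-1}\le Cn^{1/4}\rho_i^{-1/2},\quad\theta_i^2\ell_i^{1/3}\to0,\quad s_ir\to0.
\end{equation}
For $s=\theta\Lambda'(\theta)-\Lambda(\theta)$ we have $d\log\theta/d\log s\to1/2$ as $s\to0$. Hence (R3) gives, for $i<J$,
\begin{equation}\label{alpha}
\omega_i^{-1}\le\alpha_i\le1-c\,\omega_i^{-1},\qquad\omega_{i+1}\le\omega_i^2 .
\end{equation}
By (R1) and (R3), at most $C2^{0.01j}$ indices $i\le J$ have $\rho_i\in[2^j,2^{j+1})$. Therefore
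\begin{equation}\label{tail}
\sum_{i=K}^J\omega_i^2\rho_i^{-1/2}\le\eps(K),\qquad\text{where $\eps(K)$ does not depend on $n$ and }\lim_{K\to\infty}\eps(K)=0.
\end{equation}
Also $J\to\infty$. For each \emph{fixed} $i$ we have $\theta_i\asymp n^{-1/4}$ and $\ell_i\asymp n$, the number $Q_i$ is bounded, and $\alpha_i$ stays in a compact subset of $(0,1)$. For fixed $i\ge0$,
\[
\epsilon_i:=e^{S_{\tau_i}-S_{\tau_i+r}}\le Q_{i+1}e^{-r^{1/3}}\to0 .
\]

Let $M_{k,n}$ be the rightmost position in generation $n$ when the process starts from one particle at the origin in generation $k$. To \emph{attach} a variable with values in $[-\infty,\infty)$ to a generation means to give an independent copy of it to each particle of that generation. The law of the variable may depend on $n$.

\begin{definition}
(a) Fix $i\ge0$. A variable $T$ attached to generation $\tau_i+r$ has a \emph{front} $(y,\theta)$, where $\theta\asymp n^{-1/4}$, if $\epsilon_i^{-1}P(T>y+x/\theta)$ is at most $Ce^{-x}$ for all $x$ and tends to $e^{-x}$ for each $x$.

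(b) Fix $i\ge1$. For $U$ attached to generation $\tau_i-r$, put $\Phi(U)=e^{S_{\tau_i-r}-S_{\tau_i}}Ee^{\theta_iU}$. We call $U$ \emph{admissible} if $0<\Phi(U)<\infty$ and $\theta_iU-\log\Phi(U)$ is tight under the law of $U$ tilted by $e^{\theta_iU}$.
\end{definition}

By monotonicity, the convergence in (a) is locally uniform in $x$. The location $y$ is determined exactly up to $o(n^{1/4})$. If $T$ is attached to generation $\tau_0+r$ and has a front $(y,\theta)$, then (R5) gives, locally uniformly in $x$,
\begin{equation}\label{root}
P\Big(\max_{|w|=\tau_0+r}(V(w)+T_w)\le y+\frac x\theta\Big)=\prod_w\big(1-\epsilon_0(e^{-x}+o(1))\big)=\exp(-\widehat We^{-x})+o(1).
\end{equation}

\subsection{Crossing one face}

We start from a spatial form of Agresti's bound \cite{Agr,GK}. Let $j\le j'$. Declare each particle of generation $j'$ successful independently, with a probability $\phi(y)$ that depends on its position $y$. For a particle at $y$ in generation $k$, let $u_k(y)$ be the probability of having a successful descendant, and let $\bar u_k(y)$ be the mean number of such descendants.

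\begin{lemma}\label{agr}
Let $(Y_k)$ be a $\mu$-random walk with $Y_j=y$, and put $\Sigma_j=\sum_{k=j}^{j'-1}\eta_{k+1}\bar u_k(Y_k)$. Then
\[
e^{S_{j'}-S_j}E\Big[\frac{\phi(Y_{j'})}{1+\Sigma_j}\Big]\le u_j(y)\le\bar u_j(y)=e^{S_{j'}-S_j}E\phi(Y_{j'}).
\]
\end{lemma}

\begin{proof}
Only the first inequality needs proof. We use downward induction on $j$, and may assume $\bar u=\bar u_j(y)>0$. The number of children with a successful descendant has mean $z=e^{X_{j+1}}Eu_{j+1}(Y_{j+1})$ and second moment $z+\eta_{j+1}z^2$. Hence $u_j(y)\ge z/(1+\eta_{j+1}z)$.

Let $E^*$ denote expectation for the walk weighted by $\phi(Y_{j'})$, and put $t=(1+\Sigma_{j+1})^{-1}$. By induction, $z\ge\bar uE^*t$. Jensen's inequality gives
\[
u_j(y)\ge\frac{\bar uE^*t}{1+\eta_{j+1}\bar uE^*t}\ge\bar uE^*\frac t{1+\eta_{j+1}\bar ut}=\bar uE^*\frac1{1+\Sigma_j}.\qedhere
\]
\end{proof}

Take a face $i\le J$. Drop its index, and shift time and height so that the face is $[0,\ell]$ and $S_0=0$. Let $j\in\{0,r\}$ and $j'=\ell-j$. Start from one particle at the origin in generation $j$, attach $U$ to generation $j'$, and put
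\[
T=\max_{|w|=j'}(V(w)+U_w),\qquad\Phi=e^{S_{j'}-S_\ell}Ee^{\theta U},\qquad y(U)=b+\theta^{-1}\log\Phi .
\]

\begin{lemma}\label{face}
The following hold, with constants in (i) and (ii) that are uniform in $i\le J$.
\begin{itemize}
\item[(i)] If $0<\Phi<\infty$, then $e^{S_j}P(T>y(U)+x/\theta)\le Ce^{-x}$ for all $x$.
\item[(ii)] If $j=0$ and $P(U\ge z)\ge q\ge\exp(-h^{1/3})$, then $P(T\ge b+z+\theta^{-1}\log q)\ge c/Q$.
\item[(iii)] If $j=r$, $i$ is fixed and $U$ is admissible, then $T$ has a front $(y(U),\theta)$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Tilting.} Under $\widehat P$, let the jumps have law $e^{\theta y-\Lambda(\theta)}\mu(dy)$. Let $\widehat Y$ be the walk with $v$ subtracted from each jump, so that it is centered under $\widehat P$. On the first $k$ jumps, $e^{sk}dP=e^{-\theta\widehat Y_k}d\widehat P$. Put $D=\theta\sqrt{2\pi\ell}\asymp\sqrt h$ and
\[
g_k(y)=\widehat E\big[e^{-\theta(\widehat Y_k-y)};\widehat Y_k>y\big]=\int_0^\infty e^{-t}\,\widehat P\big(y<\widehat Y_k\le y+t/\theta\big)\,dt\le1 .
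\]
The Berry--Esseen theorem holds uniformly for small $\theta$. Its error $O(k^{-1/2})$ is $o(1/D)$ when $k\ge\ell/3$. So, as in the classical estimate of Bahadur and Rao,
\begin{equation}\label{BE}
Dg_k(y)\le C\ \text{ if }k\ge\ell/3,\qquad\qquad Dg_k(y)\to1\ \text{ if }k\sim\ell\text{ and }\theta y=o(D).
\end{equation}

\emph{First moment.} Put $H=\theta U-\log\Phi-sj$, so that $e^{\Delta_{j'}}Ee^H=1$. Let $\widetilde P$ be the law of $U$ tilted by $e^{\theta U}$. Measure positions in generation $k$ relative to $(k-j)v$, and index $\widehat Y$ by generations, with $\widehat Y_j=0$. Call a particle of generation $j'$ successful if its relative position exceeds
\[
z^*=\theta^{-1}(x-\log D-H).
\]
Some particle succeeds exactly when $T>y(U)+x/\theta-2jv+sj/\theta$. The last two terms vanish for $j=0$ and are $o(1/\theta)$ for $j=r$. Also $\Delta_j=S_j-sj$. So it suffices to estimate $e^{\Delta_j}u_j(0)$.

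The change of measure gives
\begin{equation}\label{ubar}
\bar u_k(y)=De^{-x-\Delta_k+\theta y}\,\widetilde E\big[g_{j'-k}(z^*-y)\big].
\end{equation}
Let $\cM$ be the measure with density $De^{-x}e^{-\theta(\widehat Y_{j'}-z^*)}\mathbf 1\{\widehat Y_{j'}>z^*\}$ with respect to $\widetilde P\otimes\widehat P$. Lemma \ref{agr} becomes
\begin{equation}\label{sand}
\cM\big[(1+\Sigma_j)^{-1}\big]\le e^{\Delta_j}u_j(0)\le\cM[1]=e^{-x}\widetilde E\big[Dg_{j'-j}(z^*)\big].
\end{equation}
Together with \eqref{BE}, this proves (i). It also shows that $\cM[1]\to e^{-x}$ whenever $H/D\to0$ in $\widetilde P$-probability.

\emph{The sum $\Sigma_j$.} For $t>0$, let $\mathcal G_t$ be the event on which
\[
\theta|\widehat Y_k|\le\tfrac12(k-j)^{1/3}\ \ (j\le k\le\ell/2),\qquad
\theta|\widehat Y_{j'}-\widehat Y_k|\le\tfrac12(j'-k)^{1/3}\ \ (\ell/2<k\le j'),
\]
and also $\theta(\widehat Y_{j'}-z^*)\le t$ and $H\ge-t$.

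By the H\'ajek--R\'enyi inequality, each of the first two conditions fails with $\widehat P$-probability at most $C\theta^2\sum_{k\le\ell}k^{-2/3}\le C\theta^2\ell^{1/3}$. Each of them leaves at least $\ell/3$ jumps free. By \eqref{BE}, integrating the density of $\cM$ over these jumps gives at most $Ce^{-x}$. The third condition fails on a set of $\cM$-mass $e^{-x-t}\widetilde E[Dg_{j'-j}(z^*+t/\theta)]$. Hence
\begin{equation}\label{bad}
\cM(\mathcal G_t^c)\le Ce^{-x}\big(\theta^2\ell^{1/3}+e^{-t}+\widetilde P(H<-t)\big).
\end{equation}

On $\mathcal G_t$ we apply \eqref{ubar}. For $k\le\ell/2$, \eqref{BE} gives $\bar u_k(\widehat Y_k)\le C\exp(-x-\Delta_k+d_k^{1/3}/2)$. For $k>\ell/2$ we use $g\le1$ and $De^{-x+\theta z^*}=e^{-H}$, and obtain $\bar u_k(\widehat Y_k)\le\exp(2t-\Delta_k+d_k^{1/3}/2)$. Since $d_k\ge j$ for $j\le k\le j'$,
\begin{equation}\label{sigma}
\Sigma_j\le(Ce^{-x}+e^{2t})\,Q\,e^{-j^{1/3}/2}\qquad\text{on }\mathcal G_t .
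\end{equation}

For (ii), by monotonicity we may assume that $U=z$ with probability $q$ and $U=-\infty$ otherwise. Then $H=\log(1/q)\in[0,h^{1/3}]$ under $\widetilde P$. Take $x=0$, so that $\cM[1]\to1$. By \eqref{basic} and \eqref{bad}, $\cM(\mathcal G_t)\ge1/2$ for a large constant $t$. Now use \eqref{sand} and \eqref{sigma}.

For (iii), $H$ is tight under $\widetilde P$ and $Q$ is bounded. Thus $\cM[1]\to e^{-x}$, and the bound \eqref{sigma} tends to $0$. Let $n\to\infty$ and then $t\to\infty$ in \eqref{sand} and \eqref{bad}.
\end{proof}

\subsection{Crossing one vertex}

Let $1\le i<J$ and $\tau=\tau_i$. Start from one particle at the origin in generation $\tau-r$. Consider the measure $\nu=e^{S_{\tau-r}-S_\tau}P$ and the variable $\mathsf W=\epsilon_iZ_{\tau+r}$. Then $\nu[\mathsf W]=1$, $\nu(Z_\tau>0)\le\nu[Z_\tau]=1$, and $\kappa_i(\alpha)=\nu[\mathsf W^\alpha]$. The usual second moment formula and $e^{s_ir}\le2$ give
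\[
\nu[\mathsf W^2]=\epsilon_i+\sum_{k=\tau-r}^{\tau+r-1}\eta_{k+1}e^{S_\tau-S_k}\le1+2Q_i+Q_{i+1}\le4Q_iQ_{i+1}.
\]
By H\"older's inequality, $\nu[\mathsf W^2]^{\alpha-1}\le\kappa_i(\alpha)\le1$ for $0<\alpha<1$. With \eqref{alpha} and (R2), this yields
\begin{equation}\label{kappa}
(4Q_iQ_{i+1})^{-1}\le\kappa_i(\alpha)\le1,\qquad|\gamma_i|\le C\omega_i^2/\theta_i .
\end{equation}

Now fix $i$, and let $\alpha=\theta_i/\theta'$ stay in a compact subset of $(0,1)$. For $U$ attached to generation $\tau-r$,
\begin{equation}\label{phi}
\Phi(U)e^{-\theta_iy}=\int_\R\alpha e^{\alpha x}\,\nu(U>y+x/\theta')\,dx .
\end{equation}
The variable $U$ is admissible as soon as
\begin{equation}\label{crit}
\nu(U>y+x/\theta')\le\min(1,Ce^{-x})\ \text{ for all }x,\qquad\text{and}\qquad\Phi(U)\ge ce^{\theta_iy}.
\end{equation}
Indeed, \eqref{phi} is then bounded above and below, and the event $|\theta'(U-y)|>t$ has tilted probability at most $C(e^{-\alpha t}+e^{-(1-\alpha)t})$.

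\begin{lemma}\label{vertex}
Let $i$ and $\alpha=\theta_i/\theta'$ be as above. Suppose that $T$, attached to generation $\tau_i+r$, has a front $(y,\theta')$. Then $U=\max_{|w|=\tau_i+r}(V(w)+T_w)$ is admissible, and
\[
\log\Phi(U)=\theta_iy+\log\big(\Gamma(1-\alpha)\kappa_i(\alpha)\big)+o(1).
\]
\end{lemma}

\begin{proof}
Put $\pi(z)=P(T>y+z)$, and let $Y$ be a sum of $2r$ jumps. Then $Ee^{2\theta'Y}\to1$, and $\theta'Y\to0$ in probability. By the first moment bound,
\[
\nu(U>y+x/\theta')\le\epsilon_i^{-1}E\pi(x/\theta'-Y)\le Ce^{-x}.
\]
Also $\nu(U>-\infty)\le1$. So the first condition in \eqref{crit} holds.

Given generation $\tau_i+r$, the probability that $U\le y+x/\theta'$ equals $\prod_w(1-\pi(x/\theta'-V(w)))$. Compare this product, factor by factor, with $\exp(-\mathsf We^{-x})=\prod_w\exp(-\epsilon_ie^{-x})$. This gives
\[
\Big|\nu(U>y+x/\theta')-\nu\big[1-e^{-\mathsf We^{-x}}\big]\Big|\le E\big|\epsilon_i^{-1}\pi(x/\theta'-Y)-e^{-x}\big|+\epsilon_ie^{-2x}\to0 .
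\]
Both terms on the left are at most $\min(1,Ce^{-x})$, so dominated convergence applies in \eqref{phi}. Since
\[
\int_\R\alpha e^{\alpha x}\big(1-e^{-\mathsf We^{-x}}\big)dx=\Gamma(1-\alpha)\mathsf W^\alpha,
\]
we get $\Phi(U)e^{-\theta_iy}=\Gamma(1-\alpha)\kappa_i(\alpha)+o(1)$. By \eqref{kappa} this is bounded below, and \eqref{crit} follows.
\end{proof}

\begin{remark}\label{mix}
The definitions behave well under finite mixtures. Let $\mathsf c$ be an independent index with a fixed law on a finite set, and let the numbers $z_c$ be bounded. If each $T_c$ has a front $(y+z_c/\theta,\theta)$, then $T_{\mathsf c}$ has a front $(y+\theta^{-1}\log Ee^{z_{\mathsf c}},\theta)$. If each $U_c$ is admissible with $\Phi(U_c)\sim\Phi e^{z_c}$, then $U_{\mathsf c}$ is admissible with $\Phi(U_{\mathsf c})\sim\Phi Ee^{z_{\mathsf c}}$. In both statements some, but not all, of the variables may be identically $-\infty$, with $z_c=-\infty$.
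\end{remark}

\subsection{The maximal displacement}

The number of faces diverges, so we first need bounds that are uniform in the face. Put
\[
B_i=\sum_{k=i+1}^Jb_k,\qquad E_i=C_0\Big(n^{0.21}+\sum_{k=i+1}^J\frac{\omega_k^2}{\theta_k}\Big).
\]

\begin{lemma}\label{crude}
If $C_0$ is large enough, then for all $0\le i<J$ and all $x$,
\[
P\big(M_{\tau_i,n}>B_i+E_i+x/\theta_{i+1}\big)\le e^{-x},\qquad P\big(M_{\tau_i,n}\ge B_i-E_i\big)\ge c/Q_{i+1}.
\]
\end{lemma}

\begin{proof}
Let $U=M_{\tau_J,n}$, and fix $\theta_*>0$ with $\Lambda(\theta_*)<\infty$. The first moment bound and (R4) give $Ee^{\theta_*U}\le\exp(Cn^{0.21})$. By Jensen's inequality, $Ee^{\theta_JU}\le\exp(C\theta_Jn^{0.21})$.

By Lemma \ref{agr} with $\phi=1$ and (R4), a particle of generation $\tau_J$ has a descendant in generation $n$ with probability at least $\frac12\exp(-n^{0.01})$. Choose one descendant without looking at positions. Chebyshev's inequality then gives $P(U\ge-n^{0.21})\ge q:=\frac14\exp(-n^{0.01})$. By (R3), $s_J\ge n^{-0.1}/\omega_J$, so $\theta_J^{-1}\log(1/q)\le n^{0.21}$. Parts (i) and (ii) of Lemma \ref{face}, with $j=0$, now prove the case $i=J-1$.

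Suppose the bounds hold for some $i\ge1$, and take $U=M_{\tau_i,n}$. The upper bound implies $Ee^{\theta_iU}\le e^{\theta_i(B_i+E_i)}/(1-\alpha_i)$. Lemma \ref{face}(i) then gives the upper bound for $i-1$, with an additional error $\theta_i^{-1}\log(C/(1-\alpha_i))$. For the lower bound, apply Lemma \ref{face}(ii) with $q=c/Q_{i+1}$. This is allowed because $\log(1/q)\le C\omega_i^2\le h_i^{1/3}$. By \eqref{alpha}, both additional errors are at most $C\omega_i^2/\theta_i$.
\end{proof}

\begin{theorem}\label{det}
Let Assumption \ref{A2} hold, fix $i\ge1$, and put $y_i=\sum_{k=i}^Jb_k+\sum_{k=i}^{J-1}\gamma_k$. Then $M_{\tau_i-r,n}$ is admissible, and $M_{\tau_{i-1}+r,n}$ has a front $(y_i,\theta_i)$.
\end{theorem}

\begin{proof}
Fix $K\ge1$. Let $U=M_{\tau_K-r,n}$, and let $\nu$ be the measure associated with the vertex $\tau_K$. Lemma \ref{crude} and the first moment bound give
\[
\nu(U>B_K+E_K+x/\theta_{K+1})\le\min(1,2e^{-x}).
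\]
Call a particle of generation $\tau_K$ successful if the maximal displacement in its subtree is at least $B_K-E_K$. This has probability at least $q=c/Q_{K+1}$. By Lemma \ref{agr}, a successful particle exists on a set of $\nu$-measure at least $q/(1+2qQ_K)$. Success is independent of position. So the first successful particle lies above $-1/\theta_K$ with conditional probability at least $1/2$. Hence
\[
\frac{c}{Q_KQ_{K+1}}\,e^{\theta_K(B_K-E_K)}\le\Phi(U)\le\frac2{1-\alpha_K}\,e^{\theta_K(B_K+E_K)}.
\]
By \eqref{basic} and \eqref{tail}, $\theta_KE_K$ is bounded in $n$. So \eqref{crit} holds, and $U$ is admissible.

By Lemma \ref{face}(iii), $M_{\tau_{K-1}+r,n}$ has a front located at $b_K+\theta_K^{-1}\log\Phi(U)$. Write this location as $y_K+\delta_K$. The last display and \eqref{basic}--\eqref{tail}, together with \eqref{kappa}, give
\[
\limsup_{n\to\infty}n^{-1/4}|\delta_K|\le C\eps(K),
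\]
where $C$ does not depend on $K$.

Now let $K\ge i$, and apply Lemma \ref{vertex} and Lemma \ref{face}(iii) alternately. This shows that $M_{\tau_{i-1}+r,n}$ has a front $(y_i+\delta_K,\theta_i)$. The location of a front is unique up to $o(n^{1/4})$, so $\delta_i=\delta_K+o(n^{1/4})$. Letting $K\to\infty$ gives $\delta_i=o(n^{1/4})$.
\end{proof}

\subsection{The high temperature faces}

Following Derrida and Spohn \cite{DS}, we treat a partition function by the same recursion as a maximum. If the $G_u$ are independent standard Gumbel variables, then
\begin{equation}\label{gum}
P\Big(\max_u(x_u+G_u/\beta_n)\le y\Big)=\exp\Big(-\sum_ue^{\beta_n(x_u-y)}\Big).
\end{equation}

\begin{lemma}\label{hot}
Fix $K\ge0$, and suppose that $\beta_n\asymp n^{-1/4}$ and $\limsup\beta_n/\theta_{K+1}<1$. Start from one particle at the origin in generation $\tau_K+r$. Then $T=\max_{|u|=n}(V(u)+G_u/\beta_n)$ has a front $(y,\beta_n)$, where
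\[
\beta_ny=S_n-S_{\tau_K}+(n-\tau_K-r)\Lambda(\beta_n).
\]
\end{lemma}

\begin{proof}
Put $\tau=\tau_K$. Apply Lemma \ref{agr} with $\phi(z)=1-\exp(-e^{\beta_n(z-y)-x})$, and tilt the jumps by $\beta_n$. Let $\widehat Y$ be the centered tilted walk, started in generation $\tau+r$. Put $s=\beta_n\Lambda'(\beta_n)-\Lambda(\beta_n)$, so that $s\le(1-c)s_{K+1}$, and
\[
t_k=\exp\big(-x-(S_k-S_\tau)+(k-\tau-r)s+\beta_n\widehat Y_k\big).
\]
We use $t/(1+t)\le1-e^{-t}\le t$. Along the walk this gives $\bar u_k\le t_k$, and so
\[
e^{-x}\,\widehat E\Big[(1+t_n)^{-1}\Big(1+\sum_{k=\tau+r}^{n-1}\eta_{k+1}t_k\Big)^{-1}\Big]\le\epsilon_K^{-1}P(T>y+x/\beta_n)\le e^{-x}.
\]
By the H\'ajek--R\'enyi inequality, with probability $1-O(\beta_n^2n^{1/3})$ we have $\beta_n|\widehat Y_k|\le\frac12(k-\tau)^{1/3}$ for all $k$. On this event, the terms with $k-\tau\le\ell_{K+1}/2$ sum to at most $e^{-x}Q_{K+1}e^{-r^{1/3}/2}\to0$.

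For larger $k$, the quantity $S_k-S_\tau-(k-\tau)s$ is at least $\Delta_k+c\sqrt n$ if $k\le\tau_J$. It is at least $S_k-S_{\tau_J}+c\sqrt n$ if $k\ge\tau_J$, because $(n-\tau_J)s\to0$. By (R2) and (R4), the remaining terms and $t_n$ add up to at most $\exp(2n^{1/3}-c\sqrt n)\to0$.
\end{proof}

\section{Critical branching processes in random environment}\label{S3}

The event of $R$-regularity belongs to $\cF$. In this section we prove the following.

\begin{theorem}\label{reg}
Under Assumption \ref{A1}, $\displaystyle\lim_{R\to\infty}\limsup_{n\to\infty}\P_n(\text{$R$-regularity fails})=0$.
\end{theorem}

Constants now depend only on the laws in Assumption \ref{A1}. We first need ballot estimates that allow a small drift. Let $T_k=\pm S_k+\lambda k$ with $|\lambda|\le1$, and put $\cO_k(x)=\{x+T_j\ge0\text{ for all }j\le k\}$.

\begin{lemma}\label{ballot}
For $x,y\ge0$ and $k\ge1$, with $A=1+|\lambda|\sqrt k$,
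\begin{itemize}
\item[(a)] $\P(\cO_k(x))\le CA(1+x)k^{-1/2}$;
\item[(b)] $\E[1+x+T_k;\cO_k(x)]\le CA^2(1+x)$;
\item[(c)] $\P(\cO_k(x),\,x+T_k\in[y,y+1])\le CA^2(1+x)(1+y)k^{-3/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a) and (b) we may assume $\lambda\ge0$, by monotonicity. Let $\mathsf v$ be the renewal function of the strict descending ladder heights of $\pm S$, extended by zero to $(-\infty,0)$. On $[0,\infty)$ it is subadditive, comparable to $1+x$, and satisfies $\E\mathsf v(x\pm X_1)=\mathsf v(x)$; see \cite[(1.4)--(1.5)]{AGKV}. The function $f(x)=\int_0^1\mathsf v(x+t)dt$ has the last two properties as well. It is also nonnegative, nondecreasing and Lipschitz on $\R$.

Put $p_k=\P(\cO_k(x))$ and $I_k=\E[f(x+T_k);\cO_k(x)]$. Then $I_{k+1}\le I_k+C\lambda p_k$. Harris' inequality gives
\[
I_k\ge p_k\,\E f(x+T_k)\ge cp_k\sqrt{k+1}.
\]
Hence $I_{k+1}\le I_k(1+C\lambda(k+1)^{-1/2})$. For $k\le\lambda^{-2}$ this gives $I_k\le C(1+x)$, and so (a) and (b). For larger $k$, monotonicity gives $p_k\le C(1+x)\lambda$, and then $I_k\le C(1+x)(1+\lambda^2k)$.

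For (c), cut the walk into thirds. Apply (a) to the first third, and to the reversed last third started from $y+1$. Given these two parts, apply the concentration bound $\sup_z\P(S_j\in[z,z+1])\le Cj^{-1/2}$ to the middle third.
\end{proof}

Since $P_\xi(Z_n>0)\le e^{L_n}$, (K1) gives, for every nonnegative function $f$ of the environment,
\begin{equation}\label{dom}
\E_nf\le C\sqrt n\,\E[e^{L_n}f].
\end{equation}
Lemma \ref{ballot}(a) implies
\begin{equation}\label{eL}
\E\min(1,e^{y+L_k})\le C(1+|y|)(k+1)^{-1/2}.
\end{equation}
In particular, $\P_n\le C\P$ on events that depend only on the last $\lfloor n/2\rfloor$ offspring laws.

Put $\psi(\ell)=\sqrt{n/(n-\ell+1)}$ for $\ell\le n$, and $\psi(\ell)=0$ for $\ell>n$. Then
\begin{equation}\label{psi}
\sum_{\ell\le x}\psi(\ell)\le2x,\qquad\sum_{\ell\le x}\psi(\ell)\ell^{-1/2}\le C\sqrt x,\qquad\sum_{\ell>x}\psi(\ell)\ell^{-3/2}\le Cx^{-1/2}.
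\end{equation}
For integers $\ell\ge1$ and $a\ge0$, let
\[
\cE_{\ell,a}=\{a<S_\ell\le a+1,\ S_k\ge kS_\ell/\ell\text{ for all }k\le\ell\}.
\]
We identify a face with its block of offspring laws. The next lemma rests on a rearrangement of faces of the kind studied by Abramson and Pitman \cite{AP}.

\begin{lemma}\label{count}
For every nonnegative function $f$ of a block,
\[
\E_n\sum_{i\ge1}f(\text{face }i)\le C\sum_{\ell,a}\psi(\ell)\,\E\big[f(F_1,\dots,F_\ell);\cE_{\ell,a}\big].
\]
The same bound holds for sums over pairs of distinct faces, with two independent blocks and the weight $\psi(\ell+\ell')$.
\end{lemma}

\begin{proof}
Delete the chosen face from $(F_1,\dots,F_n)$. The minorant of the remaining walk consists of the other segments. Its minimum is still $L_n$, because the deleted slope is positive. The original sequence is recovered by inserting the block at the only place where the slopes remain increasing. So deletion is injective.

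For a given position and length of the face, deletion permutes i.i.d.\ coordinates. Hence $\E[e^{L_n}\sum_if(\text{face }i)]\le\sum_{\ell,a}\E[e^{L_{n-\ell}}]\,\E[f;\cE_{\ell,a}]$. Now use \eqref{dom} and \eqref{eL}. For pairs, delete two faces.
\end{proof}

On $\cE_{\ell,a}$, define $\Delta_k$, $d_k$ and $Q$ by regarding $[0,\ell]$ as a face.

\begin{lemma}\label{exc}
There is $c_1>0$ such that, for $0\le a\le\ell$, $A=1+a/\sqrt\ell$ and $y\ge1$,
\[
\P(\cE_{\ell,a})\le CA^2\ell^{-3/2},\qquad\text{and, if }\ell\ge3,\quad\P(\cE_{\ell,a},\ \log Q>Cy)\le CA^4\ell^{-3/2}y^{-c_1}.
\]
\end{lemma}

\begin{proof}
Put $T_k=S_k-ka/\ell$. On $\cE_{\ell,a}$, this walk stays nonnegative, ends in $[0,1]$, and satisfies $T_k\le\Delta_k+1$. Lemma \ref{ballot}(c) gives the first bound. The reversed walk $1+T_{\ell-k}-T_\ell$ also stays nonnegative, ends in $[0,1]$, and is at most $\Delta_{\ell-k}+2$.

Choose $\gamma\in(\frac13,\frac12)$ with $\gamma(2+\delta)>1$. Consider the conditions
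\[
\text{(I)}\quad\Delta_k\ge3d_k^\gamma\ \text{ whenever }d_k\ge y;\qquad\text{(II)}\quad\log\varkappa_{k+1}\le\max(d_k,y)^\gamma\ \text{ for all }k<\ell .
\]
From $\eta_{k+1}\le\varkappa_{k+1}+a_0e^{-X_{k+1}}$ we get $\eta_{k+1}e^{-\Delta_k}\le\varkappa_{k+1}e^{-\Delta_k}+a_0e^{-\Delta_{k+1}}$. So (I) and (II) imply $\log Q\le Cy$. We bound the probability that they fail in the first half of the face. The second half is handled in the same way with the reversed walk.

For $m$ a power of $2$ with $m\ge y/2$, stop at the first $k\in[m,2m)$, $k\le\ell/2$, at which $T_k\le3(2m)^\gamma+2$. Apply Lemma \ref{ballot}(a) up to time $m$, and Lemma \ref{ballot}(c) after the stopping time. This bounds the probability by $CA^3m^{\gamma-1/2}\ell^{-3/2}$. Summing over $m$, the failure of (I) contributes at most $CA^3\ell^{-3/2}y^{\gamma-1/2}$.

Let $\pi_k$ be the unconditional probability that $F_k$ violates (II), for $k\le\lceil\ell/2\rceil$. Then $\pi_k\le C\max(k,y)^{-\gamma(2+\delta)}$. Apply Lemma \ref{ballot}(c) after time $k$, the Cauchy--Schwarz inequality to the $k$-th step, and Lemma \ref{ballot}(a),(b) before it. The probability of $\cE_{\ell,a}$ together with this violation is at most
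\[
CA^4\ell^{-3/2}\big(\pi_k+k^{-1/2}\pi_k^{1/2}\big).
\]
Since $\gamma(2+\delta)>1$, the sum of the brackets over $k$ is at most a constant times a negative power of $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
Fix $0<\varsigma<\min(1/30,c_1/3)$ and put $t_0=R^\varsigma$. Let $\lambda$ run through the numbers $2^jn^{-1/2}$, $j\in\mathbb Z$, that lie in $[n^{-1/2}/(2t_0),\,n^{-1/400}]$. Put
\[
t=t(\lambda)=\big(R\max(1,\lambda\sqrt n)^{0.01}\big)^\varsigma\ge t_0 .
\]
For large $n$ we have $t\le n^{0.001}$ and $t^{11}\lambda\le1$. Moreover $\sum_\lambda t^{-1/4}\le CR^{-\varsigma/4}\log R$. So for each $\lambda$ we may discard an event of probability $Ct^{-1/4}$. By (K3) we may also assume that $S_n-L_n\le\frac12\sqrt{t_0n}$.

\emph{Step 1: total length of the steep faces.} Let $N(\lambda)$ be the total length of the faces with slope greater than $\lambda$, and put $\widehat S_k=S_n-S_{n-k}$. Then $k=N(\lambda)$ maximizes $\widehat S_k-\lambda k$.

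Suppose that $N(\lambda)>t\lambda^{-2}$. Then $S_n-L_n\ge\lambda N(\lambda)>\sqrt{tN(\lambda)}$, so $N(\lambda)\le n/2$. Hence $\widehat S_k\ge\lambda k$ for some $k\in(t\lambda^{-2},n/2]$. By Kolmogorov's inequality on dyadic blocks, this has probability at most $C/t$. The same argument applies with $2t\lambda$ in place of $\lambda$.

Now let $\lambda\ge2n^{-1/2}$, and suppose that $N(\lambda)<\lambda^{-2}/t$. Then either $\max_{k\le\lambda^{-2}/t}\widehat S_k>\lambda^{-1}t^{-1/4}$, or $\widehat S_k-\lambda k\le\lambda^{-1}t^{-1/4}$ for all $k\le\lambda^{-2}$. By Kolmogorov's inequality and Lemma \ref{ballot}(a), both events have probability at most $Ct^{-1/4}$.

So we may assume that $N(\lambda)\le t\lambda^{-2}$ for every $\lambda$. For $\lambda\ge2n^{-1/2}$ we may also assume that $N(2t\lambda)<N(\lambda)$, that is, some face has slope in $(\lambda,2t\lambda]$.

\emph{Step 2: short faces.} By Lemmas \ref{count} and \ref{exc}, the mean number of faces with height at most $1$ and slope at most $4n^{-1/400}$ is bounded by
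\[
C\sum_\ell\psi(\ell)\min\big(\ell^{-3/2},\,\P(0<S_\ell\le4\ell n^{-1/400})\big).
\]
Each term tends to $0$, so by \eqref{psi} the sum does too. We assume that there is no such face.

A face of length $\ell$ and slope at most $2\lambda$ then corresponds to one of at most $2\lambda\ell$ values $a\ge1$. If $\lambda^2x\le1$, the mean number of these faces with $\ell\le x$ is at most
\[
C\lambda\sum_{\ell\le x}\psi(\ell)\ell^{-1/2}\le C\lambda\sqrt x .
\]
This estimate does not require $\lambda$ to be on the grid. Taking $x=n$, we may assume that $s_1>n^{-1/2}/t_0$. Replacing $\lambda$ by $2\lambda$, we may assume that every face with slope at most $4\lambda$ has length at least $\lambda^{-2}/(4t)$.

\emph{Step 3: the sums $Q$.} A face with slope in $(\lambda,2\lambda]$ has $\ell\le t\lambda^{-2}$, and hence $A\le3\sqrt t$. By Lemmas \ref{count} and \ref{exc}, the mean number of these faces with $\log Q>Cy$ is at most $Ct^{5/2}y^{-c_1}$. So we may assume that $\log Q\le Ct^{3/c_1}$ for all of them.

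\emph{Step 4: close slopes.} We count pairs of faces with slopes $s\in(\lambda,2\lambda]$ and $s'\in(s,(1+t^{-11})s]$. Both lengths lie in $[\lambda^{-2}/(4t),t\lambda^{-2}]$. Given $\ell$ and $\ell'$, there are at most $Ct/\lambda$ choices of $a$, and then at most $Ct^2(1+t^{-11}/\lambda)$ choices of $a'$. Each of the two blocks has probability at most $Ct^{5/2}\lambda^3$. The weights $\psi(\ell+\ell')$ sum to at most $Ct^2\lambda^{-4}$. So the mean number of pairs is at most
\[
Ct^{10}(\lambda+t^{-11})\le C/t .
\]
We assume that there is no such pair.

\emph{Step 5: conditions (R1)--(R4).} Steps 1 and 2 give $t_0^{-1}\le s_1\sqrt n\le Ct_0$. If $s_i\in(\lambda,2\lambda]$, then $\omega_i\ge t^{1/\varsigma}$, while
\[
(4t)^{-1}\le\ell_is_i^2\le4t,\qquad\log Q_i\le Ct^{3/c_1},\qquad1+t^{-11}\le s_{i+1}/s_i\le Ct^2 .
\]
For the last inequality, apply Step 1 at the smallest grid point that is at least $\max(s_i,2n^{-1/2})$. For large $R$, this proves (R1)--(R3). It also proves $\log Q_i\le\omega_i\le2Rn^{0.005}$ for all faces with $s_i\le n^{-1/400}$.

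Step 1 gives $n-\tau_J\le n^{0.21}$ and $N(n^{-1/400})\le n^{0.007}$. With probability tending to one, $\widehat S_k\le n^{0.21}$ for all $k\le n^{0.21}$, and $\log\varkappa_k\le n^{0.007}$ for all $n-n^{0.007}<k\le n$. In the sum in (R4), a face with slope at most $n^{-1/400}$ contributes at most $Q_i$. Every remaining term is at most $\varkappa_{k+1}+a_0$. This proves (R4).

\emph{Step 6: condition (R5).} Time reversal and Lemma \ref{ballot}(c) give $\E[e^{S_k};S_k=L_k]\le Ck^{-3/2}$. By \eqref{dom}, Lemma \ref{ballot}(a) and \eqref{psi},
\[
\P_n(\tau_0>r)\le C\sum_{k>r}\psi(k)k^{-3/2}\to0 .
\]
The bounds on $L_n$ and $\widehat W$ then follow from (K2) and (K3).

Put $S^*=\max_{k\le2r}|S_k|$. By \eqref{dom} and \eqref{eL},
\[
\P_n(S^*>n^{0.1})\le C\E[1+S^*;S^*>n^{0.1}]\le Crn^{-0.1}.
\]
So $Z_{\tau_0+r}\le\exp(2n^{0.1})$ with probability tending to one. Given the environment and the tree, each position in this generation exceeds $n^{1/8}$ in absolute value with probability at most $2\exp(Cr-cn^{1/8})$. A union bound completes the proof.
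\end{proof}

\section{Proof of the theorems}\label{S4}

The results of Section \ref{S2} hold along every sequence of $R$-regular data, and hence uniformly over such data. By Theorem \ref{det} and \eqref{root}, uniformly on the $R$-regular event,
\begin{equation}\label{main}
\P\big(M_n\le y_1+x/\theta_1\,\big|\,\cF\big)=\exp(-\widehat We^{-x})+o(1).
\end{equation}
Letting $x\to-\infty$ shows that $\P(Z_n>0\mid\cF)\to1$ on this event. So the laws $\P(\cdot\mid\cF)$ and $\P_n(\cdot\mid\cF)$ are asymptotically equal there in total variation. By Theorem \ref{reg}, it therefore suffices to prove each conditional statement along deterministic $R$-regular sequences, without conditioning on survival. In doing so we may pass to subsequences along which $\widehat W$ and each $n^{1/4}\theta_i$ converge.

\subsection{Proof of Theorem \ref{T1}}

By monotonicity, \eqref{main} is uniform in $x\in\R$. We have $m_n=y_1+L_n/\theta_1$ and $\log\widehat W=\log W_{\tau_0+r}+L_n$. So \eqref{main} says that, given $\cF$, the variable
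\[
\theta_1(M_n-m_n)-\log W_{\tau_0+r}
\]
is asymptotically standard Gumbel. By (K2), $\log W_{\tau_0+r}-\log W_n\to0$ in $\P_n$-probability. This proves the first claim. The second follows because $W_{\tau_0+r}$ is $\cF$-measurable and converges in law to $W$. \qed

\subsection{Proof of Theorem \ref{T2}}

On the $R$-regular event, (R1) and (R2) give $\log(\theta_i\sqrt{2\pi\ell_i})=\frac14\log n+O(\omega_i)$, uniformly in $i\le J$. By \eqref{basic}, \eqref{tail} and \eqref{kappa},
\[
m_n=a_n-\frac{\log n}4\sum_{i\le J}\frac1{\theta_i}+O(n^{1/4}).
\]
Together with Theorem \ref{T1}, this proves the tightness claim.

By Theorem \ref{reg}, the sequence $(\ell_i/n,\ h_i/(\sigma\sqrt n))_{i\ge1}$ is tight. Every limit $(\bar\ell_i,\bar h_i)_{i\ge1}$ has positive lengths and strictly increasing slopes that tend to infinity. Taking the convex minorant is continuous for the uniform norm. So, by (K3), the limit is the sequence of faces of the minorant of a Brownian meander.

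We have $\ell_iv_i\le Cn^{3/4}\omega_i\rho_i^{-3/2}$ and $\theta_i^{-1}\le Cn^{1/4}\rho_i^{-1/2}$. Hence \eqref{tail} controls the tails of both sums. The triple in the theorem therefore converges in law to
\[
\Big(\sum_i\sqrt{2\bar\ell_i\bar h_i},\ \ \frac14\sum_i\sqrt{\bar\ell_i/(2\bar h_i)},\ \ \min_i\sqrt{2\bar h_i/\bar\ell_i}\Big).
\]

It remains to identify this law. Pitman and Ross \cite{PR} show that, for a meander of independent Gamma$(\frac12)$ duration, the lengths $x$ and slopes $s$ of the faces form a Poisson process on $(0,\infty)^2$ with intensity $(2\pi x)^{-1/2}e^{-x-xs^2/2}\,dx\,ds$. Thus the lengths have intensity $\frac12x^{-1}e^{-x}dx$, and a face of length $x$ has height $\sqrt x\,|N|$ with $N$ standard normal. After normalization the lengths are, up to order, the numbers $P_i$. By Brownian scaling, $\{(\bar\ell_i,\bar h_i)\}$ has the law of $\{(P_i,\sqrt{P_i}\,|N_i|)\}$. \qed

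\subsection{Proof of Theorem \ref{T3}}

Let $\Pi_k$ be the point process of the finite values among $\theta_i(M^w-y_1)$, $|w|=k$. Take $k\in\{\tau_{i-1}+r,\tau_i-r\}$. Let $\chi$ take finitely many values in $[-\infty,\infty)$, with $Ee^\chi>0$. Add an independent copy of $\chi/\theta_i$ to each $M^w$.

By Theorem \ref{det}, Remark \ref{mix} and Lemma \ref{face}(iii), for either choice of $k$ this moves the front in generation $\tau_{i-1}+r$ by $\theta_i^{-1}\log Ee^\chi$. By Lemmas \ref{vertex} and \ref{face}(iii), all earlier fronts move by the same amount. With $a=\lim\theta_1/\theta_i\in(0,1]$, \eqref{root} gives
\[
E\prod_{x\in\Pi_k}P(\chi\le-x)=\exp\big(-\widehat W(Ee^\chi)^a\big)+o(1).
\]
Let $\mathsf S>0$ have Laplace transform $e^{-t^a}$. Since $Ee^\chi=\int P(\chi>-x)e^{-x}dx$, the limit is the corresponding functional of a Cox process with intensity $\widehat W^{1/a}\mathsf Se^{-x}dx$.

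As $\chi$ varies, the left side runs through the joint generating functions of the counts $\Pi_k((x_j,\infty))$. So these counts converge in law, and so do the ranked points. The gaps of a Poisson process with intensity proportional to $e^{-x}dx$ are independent exponential variables with parameters $1,2,\dots$.

Finally, $\Pi_k$ increases with $k$ as a measure. For each $x$, the counts $\Pi_k((x,\infty))$ at the two ends of $[\tau_{i-1}+r,\tau_i-r]$ are ordered and have the same limit law. Hence they are equal with probability tending to one. Letting $x\to-\infty$ proves that the first $p+1$ points do not depend on $k$. \qed

\subsection{Proof of Theorem \ref{T4}}

Almost surely, no face of the meander has a prescribed slope. By the convergence of the faces proved above, we may assume that all the $\zeta_i=\theta_i/\beta_n$ stay away from $1$. On the $R$-regular event $K$ is bounded. Passing to a subsequence, we may assume that $K$ is constant and that $\zeta_1,\dots,\zeta_K$ converge to distinct limits in $(0,1)$.

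Consider the $2K+1$ generations
\[
\tau_0+r,\ \ \tau_1-r,\ \ \tau_1+r,\ \ \dots,\ \ \tau_K-r,\ \ \tau_K+r .
\]
Give each particle in them an independent uniform color from $\{1,\dots,N\}$. For $|u|=n$, let $c(u)=(c_1,\dots,c_{2K+1})$ list the colors of its ancestors. For a positive function $f$ of color vectors, put
\[
\cZ(f)=\sum_{|u|=n}f(c(u))\,e^{\beta_nV(u)}.
\]
Let $f_K(c_1,\dots,c_{2K})$ be the average of $f$ over $c_{2K+1}$. Define $f_{K-1},\dots,f_0$ by
\[
f_{i-1}(c_1,\dots,c_{2i-2})^{\zeta_i}=N^{-2}\sum_{c_{2i-1},c_{2i}}f_i(c_1,\dots,c_{2i})^{\zeta_i}.
\]

We study the maximum of $V(u)+\beta_n^{-1}(G_u+\log f(c(u)))$. Start from Lemma \ref{hot}. Then apply Lemmas \ref{vertex} and \ref{face}(iii) alternately, using Remark \ref{mix} at each colored generation. By downward induction on $i$, given $c_1,\dots,c_{2i}$, the variable attached to generation $\tau_i+r$ has a front located at $z_i+\beta_n^{-1}\log f_i$, where $z_i$ does not depend on $f$. By \eqref{gum} and \eqref{root},
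\begin{equation}\label{lap}
E\exp\big(-e^{-\beta_nz_0}\cZ(f)\big)=\exp\big(-\widehat Wf_0^{\zeta_1}\big)+o(1).
\end{equation}
If $K=0$, the exponent $\zeta_1$ is replaced by $1$.

Now take the unnormalized Ruelle cascade with the limiting parameters. Give each vertex of depth $i$ an independent uniform pair of colors $(c_{2i-1},c_{2i})$. Let $\cZ^*(f)$ be the sum over the leaves of their weights multiplied by $f_K$. For a Poisson process $(t_j)$ with intensity $\zeta t^{-1-\zeta}dt$ and i.i.d.\ positive marks $Y_j$,
\[
E\exp\Big(-\sum_jt_jY_j\Big)=\exp\big(-\Gamma(1-\zeta)\,EY_1^\zeta\big).
\]
We apply this level by level, as in \cite{Rue,BS}. It gives $E\exp(-\cZ^*(f))=\exp(-Cf_0^{\zeta_1})$, where $C\in(0,\infty)$ does not depend on $f$.

Both $\cZ$ and $\cZ^*$ are linear in $f$. So \eqref{lap} shows that the vector of masses of the color classes converges in law, after scaling, to a constant multiple of the corresponding vector for the cascade. Hence $(c(u^1),\dots,c(u^p))$ converges in law to the colors of $p$ leaves sampled from the cascade, each completed by an independent uniform last color.

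In both models, equal ancestors have equal colors, and distinct ancestors have equal colors with probability $1/N$. So, outside an event of probability at most $(2K+1)p^2/N$, the colors reveal which samples share an ancestor in each colored generation. Let $N\to\infty$. With probability tending to one, each pair $u^a,u^b$ shares its ancestors in exactly the first $2q$ colored generations, for some $q\in\{0,\dots,K\}$. The array of these numbers $q$ has the limit law $\mathcal R_p$.

Sharing exactly the first $2q$ colored ancestors places the last common ancestor within $r$ of $\tau_q$; for $q=0$ we use $\tau_0\le r$. So this array is $(q_{ab})$. The same argument shows that $\mathcal R_p$ is continuous in its parameters, and the theorem follows. \qed

\end{document}
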